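\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\bigoh}{\mathcal{O}}
\newtheorem{observation}{Observation}

\title{A Simple Parameterized Algorithm\\ for 1-Queue Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Parameterized Algorithm for 1-Queue Layouts}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$1$-queue layout} of a graph is a vertex order in which no edge is
nested inside another. Bhore, Ganian, Montecchiani, and N\"ollenburg proved
that such a layout can be found in linear time, whenever it exists, on graphs
of bounded treedepth. We give a short, self-contained proof of their theorem.
It draws all edges with unit length and uses one exchange argument in place of
block decompositions, Ramsey theory, or well-quasi-ordering. As a second
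result, a small change to the algorithm makes its dependence on the treedepth
triple exponential, where the original bound was a tower of exponentials.
\end{abstract}

\section{Introduction}

In an \emph{$h$-queue layout}, the vertices of a graph are ordered along a
line and its edges are split into $h$ classes, none of which contains a nested
pair~\cite{HR92}. The least feasible $h$ is the \emph{queue number} of the
graph. This parameter governs the volume of three-dimensional grid
drawings~\cite{DMW05}, and it is bounded on graphs of bounded
treewidth~\cite{DMW05} and on planar graphs~\cite{DJMMUW20}.

Our concern is recognition. Heath and Rosenberg~\cite{HR92} showed that it is
NP-complete already for $h=1$, and it remains so on outerplanar graphs of
pathwidth at most five~\cite{Bekos26}. In contrast, the main theorem of Bhore,
Ganian, Montecchiani, and N\"ollenburg~\cite{BGMN} says that the case $h=1$ is
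fixed-parameter tractable with respect to \emph{treedepth}. Their algorithm
deletes a component when many copies of it are present. To justify this, they
put the component back into a given layout of the remaining graph. The
argument refines the equivalence of components, locates two delimiting
components, decomposes them into blocks, and goes through the possible
nestings. The running time involves a tower of exponentials whose height is
the treedepth.

Two other routes are known. Graphs of bounded treedepth are well-quasi-ordered
by induced subgraphs~\cite{Ding92,NO12}. This gives a linear-time test, as
Bannister et al.~\cite{BDDEW19} observed for related layouts, but the test is
non-uniform and produces no layout. More recently, following a Ramsey-based
algorithm for vertex integrity~\cite{DFGS25}, Depian, Ganian, Greilhuber,
Gr\"undel, and Wietheger~\cite{DGGGW26} proved a uniform metatheorem for Strict
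NP on structures of bounded treedepth. It is far more general than our result,
and covers any number of queues. Its proof combines well-quasi-ordering with
Ramsey arguments and yields no closed-form bound on the running time.

Our main contribution is a simpler proof of the theorem of Bhore et al.
(Sect.~\ref{sec:td}). We draw every edge with length one and read positions
modulo one as \emph{times}. A component can be duplicated at no cost if no
other vertex starts or ends during its lifetime. An exchange argument shows
that, in a suitable layout, all but boundedly many components have this
property (Lemma~\ref{lem:main}). The proof needs no external theorem, and the
algorithm needs only a depth-first search tree. Our second contribution, on
which the first does not depend, is a triple-exponential bound on the parameter
dependence (Sect.~\ref{sec:elem}). We know of no earlier elementary bound.

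Several ingredients are borrowed. Pruning siblings of equal type is
standard~\cite{GH15,BGMN,DGGGW26}. The idea of extending a well-structured
solution of the pruned graph, rather than an arbitrary one, is used
in~\cite{DFGS25,DGGGW26}. Our rows and times are coordinates for the levels of
Heath and Rosenberg~\cite{HR92} and the cylindric drawings of Auer et
al.~\cite{ABBBG18}, and times play the role of the bags of a layered path
decomposition~\cite{BDDEW19}. Lemma~\ref{lem:model} adapts Roberts' theorem
that proper interval graphs are unit interval graphs~\cite{Rob69,BW99}. The new
part is Lemma~\ref{lem:main} and the way it is used.

\section{Preliminaries}\label{sec:prel}

Edges $uv$ and $wx$ \emph{nest} in a vertex order $\prec$ if
$u\prec w\prec x\prec v$, and $\prec$ is a \emph{$1$-queue layout} if no two
edges nest. Layouts of different components can be concatenated, so we only
consider connected graphs with at least one edge. A vertex set is
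\emph{connected} if it induces a connected graph, and we identify components
with their vertex sets.

\medskip\noindent\textbf{Treedepth.}
The \emph{treedepth} of $G$ is the least $k$ for which some rooted forest on
$V(G)$, with at most $k$ vertices on each root-to-leaf path, has the property
that every edge of $G$ joins an ancestor to a descendant. We use only one
consequence of this definition~\cite{NO12}: every path of $G$ has at most
$\ell:=2^k$ vertices. Indeed, some vertex of the path is an ancestor of all the
others, and deleting it leaves at most two paths of treedepth at most $k-1$.

\medskip\noindent\textbf{Models.}
Give each edge $e$ an orientation $(u,v)$ and a real number $x_e$. Put a
\emph{token} of $u$ at $x_e$ and a token of $v$ at $x_e+1$. Let $I_v$ be the
smallest interval containing the tokens of $v$. The \emph{row} of a real number
is its integer part and its \emph{time} is its fractional part; an edge $e$ has
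the row and time of $x_e$. We call this assignment a \emph{model} if the
intervals $I_v$ are pairwise disjoint and the edges have distinct, nonzero
times.

\begin{lemma}\label{lem:model}
In every model, the left-to-right order of the intervals is a $1$-queue layout.
Conversely, every graph with a $1$-queue layout has a model.
\end{lemma}
\begin{proof}
The two tokens of an edge cannot lie strictly between those of another edge,
since both pairs are at distance one. This proves the first claim.

Given a $1$-queue layout, orient the edges from left to right and number them
lexicographically by tail and head. As no edges nest, both the tails and the
heads are then in nondecreasing order. List the tokens by vertex, breaking ties
by edge number. The tail tokens appear in the order of their edges, so do the
head tokens, and each head token comes after its tail token.

Place the tokens from left to right in the order of this list. A tail token
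placed at $x$ reserves $x+1$ for its head token. We put each tail token at a
new nonzero time, to the right of all placed tokens and to the left of all
unused reservations. We put each head token at its reservation, which is the
leftmost unused one. The unused reservations thus stay to the right of all
placed tokens, and the process never gets stuck. The tokens of each vertex are
consecutive, so the intervals are disjoint.\qed
\end{proof}

A vertex $v$ is \emph{alive} at the times of the points of $I_v$. It
\emph{starts} at the time of $\min I_v$ and \emph{ends} at the time of
$\max I_v$. A vertex set is alive whenever one of its members is. For example,
edges at $0.2$, $0.5$, and $1.3$ give a model of a triangle with intervals
$[0.2,0.5]$, $[1.2,1.3]$, and $[1.5,2.3]$. The last vertex starts at time
$0.5$, ends at time $0.3$, and is alive at time~$0$.

Both endpoints of an edge are alive at the time of that edge. Hence, if a
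connected set is not alive at time $0$, then each of its vertices lies in a
single row, and the times at which the set is alive form a closed subinterval
of $(0,1)$. We call this interval its \emph{lifetime}. The following is
immediate.

\begin{observation}\label{obs:steady}
If $v$ neither starts nor ends in an interval $J\subseteq(0,1)$ of times, then
each translate $J+j$, $j\in\mathbb Z$, is contained in $I_v$ or disjoint from
it. In particular, if $v$ is alive at some time in $J$, then it is alive
throughout $J$.
\end{observation}

\begin{observation}\label{obs:few}
If every path has at most $\ell$ vertices, then fewer than $2\ell$ vertices are
alive at any one time.
\end{observation}
\begin{proof}
Let $y_1<\dots<y_p$ be points with the same time, in the intervals of distinct
vertices $v_1,\dots,v_p$. Take a path from $v_1$ to $v_p$. The intervals of its
vertices and the open intervals $(x_e,x_e+1)$ of its edges cover $[y_1,y_p]$.
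There are fewer than $2\ell$ of them, and each contains at most one $y_i$.\qed
\end{proof}

\section{Parameterization by Treedepth}\label{sec:td}

This section proves the theorem of Bhore et al.~\cite{BGMN} in its uniform and
constructive form.

\begin{theorem}\label{thm:main}
There is an algorithm that, given an $n$-vertex graph $G$ of treedepth at most
$k$, outputs a $1$-queue layout of $G$ or correctly reports that none exists.
It runs in time $f(k)\cdot n$ for a computable function $f$, and hence in time
$\bigoh(n)$ for constant $k$.
\end{theorem}

\subsection{Algorithm Description}

The algorithm rests on one definition.

\begin{definition}[Tidy set]
A connected vertex set $X$ is \emph{tidy} in a model if it is not alive at time
$0$ and no vertex outside $X$ starts or ends during its lifetime.
\end{definition}

Put $q=(4\ell)^{2\ell+1}$. The next two lemmas say that tidy sets are
plentiful and that they can be duplicated.

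\begin{lemma}\label{lem:main}
Let $H$ be a graph that has a model and whose paths have at most $\ell$
vertices. Then $H$ has a model in which, for every set $S$ of at most $\ell$
vertices, fewer than $q$ components of $H-S$ are not tidy.
\end{lemma}

To \emph{copy} a set $X$ means to add a new copy $X'$ of $H[X]$ and to give
each new vertex the same neighbors in $H-X$ as its original.

\begin{lemma}\label{lem:copy}
Let $X$ be tidy in a model of $H$, with lifetime $[a,b]$, and copy $X$. Give
each new edge the orientation and row of its original. Give the new edges times
directly after $b$, before any later edge, in the order of their originals. The
result is a model. A tidy set that is contained in $X$ or disjoint from $X$
stays tidy, and the copy of a tidy subset of $X$ is tidy.
\end{lemma}

We prove the lemmas in Sects.~\ref{sec:proofmain} and~\ref{sec:proofcopy},
after deriving the theorem from them.

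\begin{proof}[of Theorem~\ref{thm:main}]
Let $T$ be a depth-first search tree of $G$ with root $r$. Every edge of $G$
joins an ancestor to a descendant, and each vertex has fewer than $\ell$ proper
ancestors. In particular, $G$ has fewer than $\ell n$ edges.

\smallskip\noindent\emph{Pruning.}
Process $T$ from the leaves up. At a vertex $v$, \emph{keep} $q$ children of
each type, or all of them if there are fewer, and \emph{discard} the others.
The \emph{type} of $v$ records the depths of the ancestors adjacent to $v$ and
the number of kept children of each type. Let $K_v$ consist of $v$ and the sets
$K_x$ of its kept children $x$. By induction on the height, the number of types
and the sizes $|K_v|$ are bounded by a computable function of $\ell$. Also by
induction, if $v$ and $w$ have the same depth and type, then $T[K_v]$ and
$T[K_w]$ are isomorphic as rooted trees by a map that preserves types. For
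siblings, this map preserves the edges of $G$ inside the two sets and the edges
to their common ancestors.

\smallskip\noindent\emph{Solving the kernel.}
Let $K=G[K_r]$. A \emph{marking} of $K_v$ selects, for each $u\in K_v$ and each
type of which $u$ has $q$ kept children, one of these children. We search for a
marking of $K_r$ and a model of $K$ in which $K_x$ is tidy for every marked
$x$. Only the orientations, the rows, and the order of the times matter. Rows
without tokens can be deleted, so $2|E(K)|$ rows suffice, and brute force takes
time bounded in terms of $\ell$.

If $G$ has a $1$-queue layout, then so does $K$, and the search succeeds by
Lemmas~\ref{lem:model} and~\ref{lem:main}. Indeed, the sets $K_x$ of the kept
children of $u$ are components of $K-S$, where $S$ consists of $u$ and its
ancestors, so any $q$ of them include a tidy one. If the search fails, we
therefore report that there is no layout.

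\smallskip\noindent\emph{Reinserting.}
Call $K_r$ and the sets $K_w$ of the discarded vertices $w$ the \emph{pieces};
they partition $V(G)$. We add the missing pieces $K_w$ in order of
nondecreasing depth of $w$, each with a marking. The invariant is that, while
we work at depth $d$, the set $K_y$ is tidy for every marked $y$ of depth at
least $d$.

When it is the turn of $w$, its parent is present and has a marked child $x$ of
the same type as $w$. No discarded descendant of $x$ or $w$ is present yet, so
adding $K_w$ amounts to copying the tidy set $K_x$. We apply
Lemma~\ref{lem:copy} and transfer the marking of $K_x$ to $K_w$. Each set $K_y$
in the invariant is contained in $K_x$ or disjoint from it, so the lemma also
restores the invariant. We end with a model of $G$, which gives a $1$-queue
layout by Lemma~\ref{lem:model}.

\smallskip\noindent\emph{Running time.}
Pruning takes bounded time per vertex. We store the model as a linked list of
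the edges, sorted by time, with their orientations and rows. With each piece we
store pointers, in time order, to the boundedly many edges that entered with
it. When $K_x$ is copied, all edges incident to it have entered with one piece.
We can thus copy them and splice the copies in after the last original in
bounded time. No new rows arise. Finally, we distribute the tokens into their
rows in one pass and read the rows in order.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proofmain}

Choose a model of $H$ with as many tidy sets as possible. Suppose that
$|S|\le\ell$ and that at least $q$ components of $H-S$ are not tidy. We will
make one of them tidy while all tidy sets stay tidy, a contradiction.

\paragraph{Finding a Window.}
Let $Z$ be the set of vertices alive at time $0$. A \emph{window} is an open
interval $W\subseteq(0,1)$. Let $F_W$ consist of $Z$ and the vertices that are
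alive throughout $W$. Call $W$ \emph{blocked} if some component of $H-F_W$ is
alive throughout $W$.

Cut $(0,1)$ at the times at which the vertices of $S\cup Z$ start or end. By
Observation~\ref{obs:few}, this gives fewer than $6\ell$ windows. If a window
$W=(\alpha,\beta)$ is blocked, then $H-F_W$ contains a path $P$ from a vertex
alive at $\alpha$ to a vertex alive at $\beta$, and $P$ is alive throughout
$W$. Cut $W$ at the times at which the vertices of $P$ start or end. In each of
the at most $2\ell+1$ resulting windows, some vertex of $P$ is alive throughout
(Observation~\ref{obs:steady}), whereas it was not alive throughout $W$. By
Observation~\ref{obs:few}, no window is blocked after at most $2\ell-1$ rounds
of such cuts.

We now have fewer than $6\ell(2\ell+1)^{2\ell-1}$ windows, and fewer than
$2\ell$ vertices are alive at the left end of each. Since
$12\ell^2(2\ell+1)^{2\ell-1}\le q$, some non-tidy component $C$ of $H-S$ is
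alive at none of these ends. Its lifetime therefore lies in a single unblocked
window $W=(\alpha,\beta)$. Write $F=F_W$.

No vertex of $F$ starts or ends in $W$. For $Z$ this is due to the first cuts,
and every other vertex of $F$ has a lifetime containing $W$. Hence
$C\cap F=\emptyset$. A neighbor of $C$ in $S$ is alive at some time in $W$ and
neither starts nor ends in $W$, so it belongs to $F$. Thus $C$ is a component
of $H-F$.

\paragraph{Rearranging the Window.}
Divide the components of $H-F$ into three groups. Group~1 consists of those
alive at some time at most $\alpha$, group~2 is $C$ alone, and group~3 is the
rest. As $W$ is not blocked, the lifetimes in group~1 lie in $(0,\beta)$. Those
in groups~2 and~3 lie in $(\alpha,\beta)$ and $(\alpha,1)$, respectively. Pick
$\alpha<\gamma<\delta<\beta$ and increasing bijections
\[
g_1\colon(0,\beta)\to(0,\gamma),\qquad
g_2\colon(\alpha,\beta)\to(\gamma,\delta),\qquad
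g_3\colon(\alpha,1)\to(\delta,1)
\]
that fix every point outside $W$. Apply $g_i$ to the time of each edge with an
endpoint in group $i$; no edge joins two groups. Apply $g_1$ to all remaining
edge times in $W$. Keep all rows and orientations.

The result is a model. The edge times are still distinct, and a token that
moves stays in its translate $W+j$. By Observation~\ref{obs:steady}, the
intervals of $F$ do not change. Any other interval changes only inside a
translate of $W$ that it already met, and such a translate avoids the intervals
of $F$. Intervals of the same group keep their order because $g_i$ is
increasing, and different groups are now alive at disjoint times.

\paragraph{Counting Tidy Sets.}
The set $C$ is now tidy, since its lifetime lies in $(\gamma,\delta)$, where no
vertex outside $C$ starts or ends. Let $X$ be a set that was tidy before, so
that $X\cap Z=\emptyset$.

If $X$ meets $F$, then its lifetime contains $W$. Times move only within $W$,
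so neither this lifetime nor the set of vertices that start or end in it has
changed.

Otherwise $X$ lies in one group $i$, and its new lifetime is the image of the
old one under $g_i$. A vertex that now starts or ends in this image belongs to
group $i$ or to $F$. In both cases the time in question is the image under
$g_i$ of its old value; for $F$ this holds because the time lies outside $W$.
So the vertex started or ended during the old lifetime, and it belongs to $X$.

Thus $X$ is still tidy, and the number of tidy sets has grown.\qed

\subsection{Proof of Lemma~\ref{lem:copy}}\label{sec:proofcopy}

Let $b'$ be the last new time and let $J=[a,b']$. No vertex of $H-X$ starts or
ends in $J$, so Observation~\ref{obs:steady} applies to all of them. A new
token of a vertex $v$ of $H-X$ lies in the same translate of $J$ as an old
token of $v$, and hence in $I_v$. A vertex of $X'$ lies in the same translate
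as a vertex of $X$, so its interval avoids those of $H-X$. It also avoids those
of $X$, which is not alive after $b$. Finally, the intervals of $X'$ are
disjoint because their originals are. We thus have a model in which all old
intervals are unchanged.

Only vertices of $X'$ start or end in $(b,b']$, and they do so in the order of
their originals. Hence the copy of a tidy subset of $X$ is tidy. An old tidy
set $Y$ can cease to be tidy only if some $v\in Y$ is alive in $(b,b']$. Then
$v\notin X$, and $v$ is alive throughout $J$. In particular it is alive at time
$b$, when a vertex of $X$ ends, and that vertex must belong to $Y$. So $Y$ is
neither contained in $X$ nor disjoint from it.\qed

\section{An Elementary Running Time}\label{sec:elem}

The number of types in Sect.~\ref{sec:td} is a tower of exponentials. However,
Lemma~\ref{lem:main} does not require the components to be isomorphic, so much
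coarser types suffice.

\begin{theorem}\label{thm:elem}
Theorem~\ref{thm:main} holds with $f(k)=2^{2^{\bigoh(16^k)}}$.
\end{theorem}
\begin{proof}
We change only the types and the way a piece is inserted. For $v\neq r$, let
$E_v$ be the set of edges of $G$ that lie inside $K_v$ or join $K_v$ to an
ancestor of $v$. A \emph{strip} of $v$ gives these edges orientations and
positions, with distinct nonzero times, such that
(i) the intervals of the vertices of $K_v$ are disjoint and each lies in one
row, and
(ii) a row with a token of a proper ancestor of $v$ has no token of another
vertex.

As $K_v$ is connected, it occupies at most $\ell$ consecutive rows, and all
other tokens lie in the two adjacent rows. The \emph{frame} of the strip
records the number of rows of $K_v$ and, for each of the two adjacent rows, the
depth of the ancestor in it, if any. There are at most $\ell^3$ frames. A strip
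is \emph{good} if $K_v$ has a marking such that, for every marked $y$, no
vertex of $K_v\setminus K_y$ starts or ends while $K_y$ is alive. The new
\emph{type} of $v$ is the set of frames of its good strips. We compute it
bottom-up by brute force, and store one good strip with its marking for each
frame in it.

The kernel is solved as before. Now suppose that we insert $K_w$, and let $x$
be the marked sibling of the same type. Since $K_x$ is tidy, the current
positions of $E_x$ form a strip of $x$, where (ii) follows from
Observation~\ref{obs:steady}. This strip is good by the invariant. So $w$ has a
stored good strip with the same frame. Shift it onto the same rows and use it
in place of the copy in Lemma~\ref{lem:copy}.

The proof of that lemma uses three facts to obtain a model: each new token of
an old vertex shares a translate of $J$ with an old token of that vertex, each
new vertex shares one with a vertex of $X=K_x$, and the new intervals are
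disjoint. The first two hold because the frames agree, and the third holds
by~(i). Old tidy sets are preserved as before. The sets $K_y$ of the newly
marked vertices are tidy, because the strip is good and only new vertices start
or end in $(b,b']$. The invariant is therefore maintained.

There are at most $2^{\ell^3}$ types, so
$|K_v|\le(1+q2^{\ell^3})^{\ell}=2^{\bigoh(\ell^4)}$. A brute-force search on
$m\le\ell|K_v|$ edges takes time $2^{\bigoh(m\log m)}$, and we run one per
vertex. Substituting $\ell=2^k$ gives the bound.\qed
\end{proof}

\section{Conclusions and Open Problems}

Drawing edges with unit length reduces the treedepth algorithm for $1$-queue
layouts to one rearrangement of a time window, and it leads to an elementary
running time. Two questions remain.

\begin{enumerate}
\item Is there an equally direct proof, or an elementary bound, for $h\ge2$
queues? Fixed-parameter tractability is known~\cite{DGGGW26}, but our notion of
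time relies on all edges being in the same queue.
\item Can the dependence on $k$ in Theorem~\ref{thm:elem} be lowered to single
or double exponential?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABBBG18}
Auer, C., Bachmaier, C., Brandenburg, F.J., Brunner, W., Glei{\ss}ner, A.:
Data structures and their planar graph layouts.
J. Graph Algorithms Appl. \textbf{22}(2), 207--237 (2018)

\bibitem{BDDEW19}
Bannister, M.J., Devanny, W.E., Dujmovi\'c, V., Eppstein, D., Wood, D.R.:
Track layouts, layered path decompositions, and leveled planarity.
Algorithmica \textbf{81}(4), 1561--1583 (2019)

\bibitem{Bekos26}
Bekos, M.A., Depian, T., Felsner, S., Kaufmann, M., Kindermann, P.,
Montecchiani, F., Pavlidi, M.E., Weinberger, A., Wolff, A., Zink, J.:
On the recognition of outerplanar graphs with queue number~1.
arXiv:2607.24297 (2026)

\bibitem{BGMN}
Bhore, S., Ganian, R., Montecchiani, F., N\"ollenburg, M.:
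Parameterized algorithms for queue layouts. arXiv:2008.08288 (2020).
Journal version: J. Graph Algorithms Appl. \textbf{26}(3), 335--352 (2022)

\bibitem{BW99}
Bogart, K.P., West, D.B.: A short proof that `proper = unit'.
Discrete Math. \textbf{201}, 21--23 (1999)

\bibitem{DFGS25}
Depian, T., Fink, S.D., Ganian, R., Surianarayanan, V.:
Linear layouts revisited: Stacks, queues, and exact algorithms.
In: ESA 2025. LIPIcs, vol.~351, pp. 15:1--15:18 (2025)

\bibitem{DGGGW26}
Depian, T., Ganian, R., Greilhuber, J., Gr\"undel, M., Wietheger, S.:
A uniform algorithm for Strict NP on bounded-treedepth graphs.
arXiv:2610.06561 (2026)

\bibitem{Ding92}
Ding, G.: Subgraphs and well-quasi-ordering.
J. Graph Theory \textbf{16}(5), 489--502 (1992)

\bibitem{DJMMUW20}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.:
Planar graphs have bounded queue-number. J. ACM \textbf{67}(4), article 22
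(2020)

\bibitem{DMW05}
Dujmovi\'c, V., Morin, P., Wood, D.R.: Layout of graphs with bounded
tree-width. SIAM J. Comput. \textbf{34}(3), 553--579 (2005)

\bibitem{GH15}
Gajarsk\'y, J., Hlin\v{e}n\'y, P.: Kernelizing MSO properties of trees of fixed
height, and some consequences. Log. Methods Comput. Sci. \textbf{11}(1) (2015)

\bibitem{HR92}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues.
SIAM J. Comput. \textbf{21}(5), 927--958 (1992)

\bibitem{NO12}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Sparsity: Graphs, Structures, and
Algorithms. Springer (2012)

\bibitem{Rob69}
Roberts, F.S.: Indifference graphs. In: Proof Techniques in Graph Theory,
pp. 139--146. Academic Press (1969)

\end{thebibliography}
\end{document}
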